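\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\osc}{\operatorname{osc}}

\title{Global smooth solutions of electroneutral Nernst--Planck equations:\\ ion exchange under an applied voltage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the electroneutral Nernst--Planck equations for an ion exchanger that contains any number of counter-ion species of one valence, with arbitrary diffusivities, in a bounded domain of any dimension. The exchanger may touch reservoirs of different compositions, between which an arbitrary voltage is applied. The concentrations then solve a full cross-diffusion system coupled to an elliptic equation. We prove that positive data of any size generate a unique global smooth solution, and that no species is ever depleted. The main estimate is a H\"older bound, uniform in time and valid up to the boundary, which uses only the supremum of the applied potential and no derivative of the fixed charge. It also gives global H\"older continuous solutions for discontinuous initial data and for membranes with measurable coefficients.
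\end{abstract}

\section{Introduction}

Ion-exchange membranes, resins and glasses carry charges that are bound to a solid matrix and balanced by mobile counter-ions. When several kinds of counter-ions are present, a fast species cannot run ahead of the slow ones without creating an electric field that holds it back. The flux of each ion therefore depends on the gradients of all the others. The standard description of this effect, due to Helfferich and Plesset \cite{HP,H}, is
\begin{equation}\label{NP0}
\partial_t c_i=D_i\dv(\nabla c_i+c_i\nabla\phi),\quad i=1,\dots,N,\qquad \sum_{i=1}^N c_i=\rho(x).
\end{equation}
Here $c_i$ and $D_i>0$ are the concentration and the diffusivity of species $i$. All species have the same valence $z$, the potential $\phi$ is measured in units of $k_BT/(ze_0)$, and $-ze_0\rho$ is the fixed charge density. Co-ions are excluded from the exchanger. The constraint in \eqref{NP0} expresses electroneutrality; it replaces Poisson's equation when the Debye length is negligible \cite{R}. The same equations describe interdiffusion of cations in minerals \cite{La}.

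We use the fractions $y_i=c_i/\rho$, the shifted potential $\Phi=\phi+\log\rho$ and the friction coefficients $b_i=1/D_i$. Then \eqref{NP0} is the case $K=\rho I$ of
\begin{equation}\label{NP}
b_i\,\rho\,\partial_t y_i=\dv\big(K(\nabla y_i+y_i\nabla\Phi)\big),\qquad \sum_{i=1}^N y_i=1\qquad\text{in }\Om\times(0,\infty).
\end{equation}
The symmetric matrix $K=K(x)$ allows for an anisotropic medium. Species with equal diffusivities can be lumped together, so we take $N\ge2$ and
\[
0<b_1<b_2<\dots<b_N .
\]

The set $\Om\subset\R^d$, $d\ge1$, is a bounded smooth domain. Its boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$. Each of these is a union of connected components of $\partial\Om$, and either may be empty. The exchanger touches reservoirs along $\Gamma_D$ and is sealed along $\Gamma_N$:
\begin{equation}\label{BC}
y=\gamma(x),\ \ \Phi=W(x,t)\ \text{ on }\Gamma_D,\qquad K(\nabla y_i+y_i\nabla\Phi)\cdot\nu=0\ \text{ on }\Gamma_N,\qquad y(\cdot,0)=y^0 .
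\end{equation}
Throughout, $\gamma$ and $W$ are smooth, $W$ and each of its derivatives are bounded, and there are $L\ge1$ and $\delta>0$ such that
\begin{equation}\label{Hyp}
L^{-1}\le\rho\le L,\qquad L^{-1}I\le K\le LI,\qquad y^0_i,\ \gamma_i\ge\delta,\qquad \sum_i y_i^0=\sum_i\gamma_i=1 .
\end{equation}

To see the type of the problem, divide the $i$-th equation in \eqref{NP} by $b_i$ and add. With
\[
\sigma=\sum_i D_iy_i,\qquad \psi=\Phi+\log\sigma ,
\]
we obtain the conservation of current,
\begin{equation}\label{ell}
\dv(\sigma K\nabla\psi)=0\ \text{ in }\Om,\qquad \psi=W+\log\sum_iD_i\gamma_i\ \text{ on }\Gamma_D,\qquad K\nabla\psi\cdot\nu=0\ \text{ on }\Gamma_N .
\end{equation}
If $\Gamma_D=\emptyset$, no current flows, and we normalize the potential by $\psi=0$. Substituting $\Phi=\psi-\log\sigma$ into \eqref{NP} gives a quasilinear parabolic system whose diffusion matrix is full when $N\ge3$. Its drift $\nabla\psi$ depends nonlocally on $y$.

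Local-in-time solutions of electroneutral electrolysis models were constructed by Amann and Renardy \cite{AR}. Whether such solutions stay smooth is a much harder question, since bounded solutions of parabolic systems can develop singularities \cite{SJ}. For local cross-diffusion systems with an entropy, the general theory gives global weak solutions \cite{J} and partial regularity \cite{BRZ}. Full regularity for large data was recently obtained by Bothe for several classes of Maxwell--Stefan systems: additive friction coefficients \cite{B1}, an affine class of Darken diffusivities \cite{B2}, and ternary mixtures \cite{B3}. These are the closest earlier results. They concern pure diffusion, in which the total flux vanishes and each flux is a local function of the composition and its gradient.

A membrane in operation differs from that setting in two ways. It carries a current, which is determined by \eqref{ell} and is not known a priori to be bounded. It also exchanges ions with reservoirs that are not in equilibrium with one another, so the free energy need not decrease. To our knowledge, global smooth solvability of \eqref{NP}--\eqref{BC} for large data has remained open in this situation. The purpose of this paper is to prove it for all $N$, $d$, $D_i$ and $W$.

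\subsection{The main results}

Fix $p>d+2$. For smooth $\rho$ and $K$, a \emph{strong solution} on $[0,T)$ is a pair $(y,\Phi)$ that satisfies \eqref{NP}--\eqref{BC}, has $y_i>0$ on $\Ob\times[0,T)$, and satisfies $y\in W^{2,1}_p(\Om\times(0,T'))$ and $\Phi\in L^p(0,T';W^2_p(\Om))$ for all $T'<T$.

\begin{theorem}\label{thm1}
Assume \eqref{Hyp}, with $\rho$ and $K$ smooth on $\Ob$. Let $y^0\in C^2(\Ob)$ satisfy $y^0=\gamma$ on $\Gamma_D$ and $K\nabla y_i^0\cdot\nu=0$ on $\Gamma_N$. Then \eqref{NP}--\eqref{BC} has a unique strong solution on $[0,\infty)$. It is smooth on $\Ob\times(0,\infty)$, and each derivative of $y$ and $\Phi$ is bounded on $\Ob\times[t_0,\infty)$ for every $t_0>0$.
\end{theorem}

Theorem~\ref{thm1} rests on an a priori estimate. For a positive composition $y$ put $n=N-1$ and
\begin{equation}\label{Q}
Q(b)=\sum_{i=1}^Ny_i\,\Pi_i(b),\qquad \Pi_i(b)=\prod_{j\ne i}(b-b_j).
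\end{equation}
This is a monic polynomial of degree $n$. It has exactly one root $m_k=m_k(y)$ in each interval $(b_k,b_{k+1})$; see Lemma~\ref{lem1}.

\begin{theorem}\label{thm2}
Assume \eqref{Hyp}, with $\rho$ and $K$ smooth, and let $(y,\Phi)$ be a strong solution on $[0,T)$.
\begin{enumerate}
\item[(i)] Each $m_k(y)$ stays between the smallest and the largest value that it takes on the data $y^0$ and $\gamma$. In particular $y_i\ge\delta_1$, where $\delta_1>0$ depends only on $\delta$ and $b_1,\dots,b_N$.
\item[(ii)] There are $\alpha\in(0,1)$ and $C$ such that, for $0<t_0\le1$, $x,x'\in\Ob$ and $t,t'\in[t_0,T)$,
\begin{equation}\label{holder}
|y(x,t)-y(x',t')|\le C\,t_0^{-\alpha/2}\big(|x-x'|+|t-t'|^{1/2}\big)^{\alpha}.
\end{equation}
The constants depend only on $\Om$, the $b_i$, $L$, $\delta$, $\sup|W|$ and the Lipschitz constant of $\gamma$.
\end{enumerate}
\end{theorem}

No derivative of $\rho$, $K$ or $y^0$ enters \eqref{holder}. We can therefore treat layered or granular membranes, as well as discontinuous initial states. A \emph{weak solution} is a pair with $y$ bounded, $y,\Phi\in L^2(0,T;H^1(\Om))$ for all $T$, $\sum_iy_i=1$, the traces \eqref{BC} on $\Gamma_D$, and
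\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Om\Big(b_i\rho\,y_i\,\partial_t\zeta-K(\nabla y_i+y_i\nabla\Phi)\cdot\nabla\zeta\Big)+\int_\Om b_i\rho\,y_i^0\,\zeta(\cdot,0)=0
\end{equation}
for all $\zeta\in C^1_c(\Ob\times[0,\infty))$ that vanish on $\Gamma_D$.

\begin{theorem}\label{thm3}
Let $\rho$, $K$ and $y^0$ be measurable and satisfy \eqref{Hyp}. Then there is a global weak solution with $y_i\ge\delta_1$ that satisfies \eqref{holder} with $T=\infty$. If $\rho$ and $K$ are smooth, this solution is smooth on $\Ob\times(0,\infty)$.
\end{theorem}

When the reservoirs have a common composition, or are absent, the large-time behavior can be identified as well.

\begin{theorem}\label{thm4}
Suppose that either $\Gamma_D=\emptyset$ and $\bar y=\int_\Om\rho y^0/\int_\Om\rho$, or $\Gamma_D\neq\emptyset$ and $\gamma\equiv\bar y$ is constant. Then the solutions of Theorems~\ref{thm1} and~\ref{thm3} satisfy
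\[
\|y(t)-\bar y\|_{L^2(\Om)}\le Ce^{-\omega t},
\]
with $C$ and $\omega>0$ independent of $W$. The convergence is also exponential in $C(\Ob)$.
\end{theorem}

\begin{rem}
The root variables $m_k$ are classical in chromatography \cite{HK,RAA}. The strategy of using such variables for parabolic regularity, with truncated entropies stabilized by a second entropy, is due to Bothe \cite{B1,B2}, and we follow it. For a sealed homogeneous exchanger the problem is local, and our result is close in kind to his. What is new here is the treatment of the current, of the reservoirs and of rough media. The proof does not use any result of \cite{B1,B2,B3}.
\end{rem}

\begin{rem}
We do not settle global regularity for the general electroneutral system. The proof needs all mobile ions to have the same valence, so it covers neither mixed valences nor mobile co-ions. The data must be bounded away from zero, and uniqueness is not asserted in Theorem~\ref{thm3}.
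\end{rem}

Two facts drive the argument.
\begin{itemize}
\item[(a)] For \emph{every} real $b$, the function $Q(b)$ solves the linear Nernst--Planck equation with friction $b$ and the same potential:
\begin{equation}\label{lin}
b\,\rho\,\partial_tQ(b)=\dv\big(K(\nabla Q(b)+Q(b)\nabla\Phi)\big).
\end{equation}
Integration in $b$ turns \eqref{lin} into a balance law for the truncations of each root.
\item[(b)] The nonlocal drift obeys a Hardy-type inequality. For every Lipschitz $\zeta$ that vanishes on $\Gamma_D$,
\begin{equation}\label{hardy}
\int_\Om\zeta^2|\nabla\psi|^2\le C\int_\Om|\nabla\zeta|^2,
\end{equation}
where $C$ depends only on $L$, the $b_i$ and $\sup|W|$. Indeed, $\min D_i\le\sigma\le\max D_i$, and the maximum principle gives $|\psi|\le\sup|W|+\max_i|\log D_i|$. Testing \eqref{ell} with $\zeta^2\psi$ and using the Cauchy--Schwarz inequality gives \eqref{hardy}.
\end{itemize}
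The constant in \eqref{hardy} is large when the voltage is large. We shall arrange the estimates so that \eqref{hardy} is used only in a term that carries an arbitrarily small factor.

Section~\ref{sec2} introduces the root variables and proves Theorem~\ref{thm2}(i). Section~\ref{sec3} proves the H\"older estimate, and Section~\ref{sec4} proves Theorem~\ref{thm1}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Section~\ref{sec5}. Section~\ref{sec6} contains concluding remarks, and the Appendix supplies an oscillation lemma of De Giorgi type.

\section{Root variables: Proof of Theorem~\ref{thm2}(i)}\label{sec2}

Let $\mathcal S=\{y\in\R^N:\ y_i>0,\ \sum_i y_i=1\}$ and $\mathcal B=\prod_{k=1}^n(b_k,b_{k+1})$.

\begin{lem}\label{lem1}
The map $y\mapsto m=(m_1,\dots,m_n)$ is a smooth diffeomorphism of $\mathcal S$ onto $\mathcal B$, and
\begin{equation}\label{inv}
y_i=\frac{\prod_k(b_i-m_k)}{\Pi_i(b_i)},\qquad \sigma=\frac{\prod_km_k}{\prod_jb_j}.
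\end{equation}
\end{lem}

\begin{proof}
The numbers $Q(b_i)=y_i\Pi_i(b_i)$ alternate in sign. Hence $Q$ has one simple root in each interval $(b_k,b_{k+1})$, and this root depends smoothly on $y$. Conversely, given $m\in\mathcal B$, interpolate $\prod_k(b-m_k)$ at the nodes $b_i$. This gives \eqref{Q} with the positive numbers $y_i$ of \eqref{inv}, and comparing leading coefficients gives $\sum_i y_i=1$. The formula for $\sigma$ follows by setting $b=0$.
\end{proof}

We write $Q(b)=(b-m_k)R_k(b)$, where $R_k(b)=\prod_{j\ne k}(b-m_j)$. Derivatives in $x$ and $t$ of functions of $b$ are always taken at fixed $b$.

\begin{prop}\label{prop1}
Let $y$ take values in $\mathcal S$, and let $(y,\Phi)$ have the regularity of a strong solution. Put $\psi=\Phi+\log\sigma$. The following are equivalent.
\begin{enumerate}
\item[(i)] The equations \eqref{NP} hold.
\item[(ii)] The equation \eqref{lin} holds for all $b\in\R$.
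\item[(iii)] $\dv(\sigma K\nabla\psi)=0$ and, for $k=1,\dots,n$,
\begin{equation}\label{root}
m_k\,\rho\,\partial_tm_k=\dv(K\nabla m_k)+K\nabla m_k\cdot V_k,\qquad
V_k=\nabla\psi-\sum_{j}\frac{\nabla m_j}{m_j}+2\sum_{j\ne k}\frac{\nabla m_j}{m_j-m_k}.
\end{equation}
\end{enumerate}
The no-flux conditions on $\Gamma_N$ are equivalent to $K\nabla\psi\cdot\nu=0$ and $K\nabla m_k\cdot\nu=0$ for all $k$.
\end{prop}

\begin{proof}
Let $E(b)$ be the left side of \eqref{lin} minus the right side. Since $Q$ is monic, $\partial_tQ$ has degree at most $n-1$ in $b$. Thus $E$ is a polynomial of degree at most $n$, and it vanishes identically as soon as it vanishes at $n+1$ distinct points.

The value $E(b_i)$ is $\Pi_i(b_i)$ times the residual of the $i$-th equation in \eqref{NP}. This proves that (i) and (ii) are equivalent.

Now use the points $0,m_1,\dots,m_n$. By \eqref{inv}, $Q(0)$ is a nonzero constant times $\sigma$, so $E(0)$ is a nonzero constant times $\dv(\sigma K\nabla\psi)$. At $b=m_k$ we have $Q=0$ and
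\[
\partial_tQ=-R_k\partial_tm_k,\qquad \nabla Q=-R_k\nabla m_k,\qquad
\dv(K\nabla Q)=-R_k\dv(K\nabla m_k)-2K\nabla m_k\cdot\nabla R_k .
\]
There we also have $\nabla R_k/R_k=\sum_{j\ne k}\nabla m_j/(m_j-m_k)$, while \eqref{inv} gives $\nabla\Phi=\nabla\psi-\sum_j\nabla m_j/m_j$. Hence $E(m_k)$ is $-R_k(m_k)$ times the residual of \eqref{root}. This proves that (ii) and (iii) are equivalent.

Finally, adding the no-flux conditions gives $K\nabla\Phi\cdot\nu=0$, and then $K\nabla y_i\cdot\nu=0$ for all $i$. The last assertion follows from Lemma~\ref{lem1}.
\end{proof}

The equations \eqref{root} are diagonal in their principal part, but they are coupled through terms that are quadratic in the gradient. The next lemma removes this coupling from the dissipation.

Fix $k$, a sign $\pm$ and a level $\ell\in[b_k,b_{k+1}]$. Put
\[
w=\big(\pm(m_k-\ell)\big)_+,\qquad r(b)=|R_k(b)|,\qquad q(b)=\pm(m_k-b)\,r(b).
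\]
Let $I$ be the interval with endpoints $\ell$ and $\ell\pm w$, and define
\begin{equation}\label{AF}
A=\int_Ib\,q(b)\,db,\qquad F=\int_I\big(\nabla q(b)+q(b)\nabla\Phi\big)\,db .
\end{equation}
On $I$ we have $q(b)=|m_k-b|\,r(b)$. Hence $A\ge0$, with equality exactly where $w=0$.

\begin{lem}\label{lem2}
For a strong solution,
\begin{equation}\label{kato}
\rho\,\partial_tA-\dv(KF)+r(m_k)\,K\nabla w\cdot\nabla w=0\quad\text{a.e. in }\Om\times(0,T),
\end{equation}
and $KF\cdot\nu=0$ on $\Gamma_N$.
\end{lem}

\begin{proof}
On $[b_k,b_{k+1}]$ the polynomial $R_k$ has the fixed sign $(-1)^{n-k}$. So on this interval $q$ is a fixed sign times $Q$, and it solves \eqref{lin}. The integrals in \eqref{AF} are polynomials in the Lipschitz function $w$, with Sobolev coefficients, and may be differentiated by the usual rule.

Where $w>0$, the moving endpoint of $I$ is $b=m_k$. At that point $q=0$ and $\nabla q=r(m_k)\nabla w$. Almost everywhere on $\{w=0\}$, the derivatives of $w$ vanish. Therefore
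\begin{align*}
\partial_tA&=\int_Ib\,\partial_tq\,db,\\
\dv(KF)&=\int_I\dv\big(K(\nabla q+q\nabla\Phi)\big)\,db+r(m_k)K\nabla w\cdot\nabla w ,
\end{align*}
and \eqref{kato} follows from \eqref{lin}. The boundary condition holds because $q(b)$ is a linear combination of the $y_i$ with constant coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Take the sign $+$, and let $\ell$ be the largest value of $m_k$ on $y^0$ and $\gamma$. Then $A=0$ at $t=0$, and $F=0$ on $\Gamma_D$. Integrating \eqref{kato} shows that $\int_\Om\rho A$ is nonincreasing. Hence $A\equiv0$, that is, $m_k\le\ell$. The lower bound follows in the same way with the sign $-$.

By Lemma~\ref{lem1}, $m$ maps $\{y\in\mathcal S:\ y_i\ge\delta\text{ for all }i\}$ onto a compact subset of $\mathcal B$. So there is $\kappa>0$, depending only on $\delta$ and the $b_i$, such that
\begin{equation}\label{gap}
b_k+\kappa\le m_k(x,t)\le b_{k+1}-\kappa\qquad\text{for all }k,\ x,\ t .
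\end{equation}
Formula \eqref{inv} now gives $y_i\ge\kappa^n/|\Pi_i(b_i)|$.
\end{proof}

\section{The H\"older estimate: Proof of Theorem~\ref{thm2}(ii)}\label{sec3}

In this section $c$ and $C$, with or without subscripts, are positive constants with the dependence stated in Theorem~\ref{thm2}(ii). The key step is the following energy inequality, which involves only one root.

\begin{prop}\label{prop2}
Let $w=(\pm(m_k-\ell))_+$ with $\ell\in[b_k,b_{k+1}]$. Let $\eta=\eta(x)\ge0$ be Lipschitz on $\Ob$, and suppose that $w\eta=0$ on $\Gamma_D$. Then, for $0\le s<t<T$,
\begin{equation}\label{DG}
\int_\Om w^2\eta^2\Big|_{t}+\int_s^t\!\!\int_\Om|\nabla w|^2\eta^2\le\Lambda\int_\Om w^2\eta^2\Big|_{s}+\Lambda\int_s^t\!\!\int_\Om w^2|\nabla\eta|^2,
\end{equation}
where $\Lambda$ depends only on the $b_i$, $L$, $\delta$ and $\sup|W|$.
\end{prop}

\begin{proof}
Put $G=|\nabla m|+|\nabla\psi|$. By \eqref{gap}, for $b\in[b_k,b_{k+1}]$ we have $c\le r(b)\le C$ and $|\nabla r(b)|\le C|\nabla m|$. Moreover $|\nabla\Phi|+|V_k|\le CG$. On $I$ we have $\nabla q=r\nabla w+|m_k-b|\nabla r$. Thus \eqref{AF} gives
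\begin{equation}\label{bounds}
cw^2\le A\le Cw^2,\qquad |F|\le C\big(w|\nabla w|+w^2G\big).
\end{equation}
We introduce the following functions of time:
\[
X=\int_\Om|\nabla w|^2\eta^2,\qquad Y=\int_\Om w^2|\nabla\eta|^2,\qquad Z=\int_\Om w^2G^2\eta^2 .
\]
No boundary terms appear below, because the conormal fluxes vanish on $\Gamma_N$ and $w\eta=0$ on $\Gamma_D$.

\medskip\noindent\textbf{Claim 1.} There is $c_1>0$ such that, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{cl1}
\frac{d}{dt}\int_\Om\rho A\eta^2+c_1X\le\varepsilon Z+\frac{C}{\varepsilon}\,Y .
\end{equation}

To see this, multiply \eqref{kato} by $\eta^2$ and integrate. By \eqref{bounds},
\[
\frac{d}{dt}\int_\Om\rho A\eta^2+2c_1X\le C\int_\Om\big(w|\nabla w|+w^2G\big)\eta|\nabla\eta|\le C\big(\sqrt{XY}+\sqrt{ZY}\big).
\]
Young's inequality gives \eqref{cl1}. The point is that $G$ occurs only together with $\nabla\eta$, so that $\varepsilon$ can be chosen freely.

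\medskip\noindent\textbf{Claim 2.} There is a function $H=H(m)$ with $0\le H\le C$ such that
\begin{equation}\label{cl2}
\frac{d}{dt}\int_\Om\rho Hw^2\eta^2+c_2Z\le C_2(X+Y).
\end{equation}

For each $j=1,\dots,n$, apply Lemma~\ref{lem2} to the root $m_j$, with the sign $+$ and the level $b_j$. The truncation is then simply $m_j-b_j$. Let $H$ and $F_H$ be the sums over $j$ of the resulting functions $A$ and $F$. Then
\begin{equation}\label{Heq}
\rho\,\partial_tH\le\dv(KF_H)-c|\nabla m|^2,\qquad |F_H|\le CG,\qquad|\nabla H|\le C|\nabla m| .
\end{equation}
Multiplying by $w^2\eta^2$ and using $\int_\Om|\nabla(w\eta)|^2\le2(X+Y)$, we get
\begin{equation}\label{a1}
\int_\Om w^2\eta^2\rho\,\partial_tH\le C\sqrt{Z(X+Y)}-c\int_\Om w^2\eta^2|\nabla m|^2 .
\end{equation}

Next we differentiate $w^2$, using \eqref{root} rather than \eqref{kato}. With $\chi=\pm2Hw\eta^2/m_k$,
\[
\int_\Om H\eta^2\rho\,\partial_t(w^2)=\int_\Om\chi\,m_k\rho\,\partial_tm_k=\int_\Om K\nabla m_k\cdot\big(\chi V_k-\nabla\chi\big).
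\]
The integrand vanishes a.e. on $\{w=0\}$. On $\{w>0\}$ we have $|\nabla m_k|=|\nabla w|$ and
\[
|\chi V_k|+|\nabla\chi|\le C\big(\eta^2|\nabla w|+\eta^2wG+w\eta|\nabla\eta|\big).
\]
Consequently
\begin{equation}\label{a2}
\int_\Om H\eta^2\rho\,\partial_t(w^2)\le C\big(X+\sqrt{XZ}+\sqrt{XY}\big).
\end{equation}

It remains to account for the current. The function $\zeta=w\eta$ vanishes on $\Gamma_D$, so \eqref{hardy} applies and gives
\begin{equation}\label{a3}
Z\le2\int_\Om w^2\eta^2|\nabla m|^2+C(X+Y).
\end{equation}
Add \eqref{a1} and \eqref{a2}, and use \eqref{a3} in the negative term. This yields
\[
\frac{d}{dt}\int_\Om\rho Hw^2\eta^2+2c_2Z\le C(X+Y)+C\sqrt{Z(X+Y)} ,
\]
and \eqref{cl2} follows from Young's inequality.

\medskip
We now combine the two claims. Choose $\theta>0$ so small that $\theta C_2\le c_1/2$ and $\theta c_2<1$. Take $\varepsilon=\theta c_2$ in \eqref{cl1}, and add $\theta$ times \eqref{cl2}. The terms containing $Z$ cancel, and we are left with
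\[
\frac{d}{dt}\int_\Om\rho\,(A+\theta Hw^2)\,\eta^2+\frac{c_1}{2}X\le CY .
\]
Since $cw^2\le A+\theta Hw^2\le Cw^2$, integration in time gives \eqref{DG}.
\end{proof}

The factor $\Lambda$ in front of the initial term of \eqref{DG} exceeds $1$. The usual propagation of measure in time, as in \cite[Chapter II]{LSU}, therefore needs a modification. The version we use is proved in the Appendix. Balls $B_r$ are centered at the origin.

\begin{lem}\label{lemA}
Let $v\le1$ be bounded and continuous on $B_2\times(-4,0]$, with $\nabla v\in L^2$. Suppose that $w=(v-\ell)_+$ satisfies \eqref{DG}, with $B_2$ in place of $\Om$, for all $\ell\in[0,1)$, all $-4<s<t\le0$ and all Lipschitz $\eta\ge0$ with compact support in $B_2$. Suppose also that
\[
\big|\{v\le0\}\cap(B_1\times(-3,-2))\big|\ge\mu>0 .
\]
Then $v\le1-\vartheta$ on $B_{1/2}\times(-1/4,0]$, where $\vartheta>0$ depends only on $d$, $\Lambda$ and $\mu$.
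\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
Fix $k$ and a point $(x_1,t_1)$ with $t_1\ge t_0$. For $R\le c\sqrt{t_0}$, consider the cylinder $(B_R(x_1)\cap\Om)\times(t_1-R^2,t_1]$. Let $\overline M(R)$ and $\underline M(R)$ be the supremum and infimum of $m_k$ on it, and let $o(R)$ be their difference. We may assume $o(R)>0$. Inequality \eqref{DG} is invariant under parabolic scaling, so Lemma~\ref{lemA} can be applied on this cylinder.

\medskip\noindent\emph{Case 1: $B_R(x_1)\subset\Om$.}
One of the two functions
\[
v=\pm\frac{2m_k-\overline M(R)-\underline M(R)}{o(R)}
\]
satisfies, after scaling, the measure condition of Lemma~\ref{lemA} with $\mu=|B_1|/2$. Hence
\begin{equation}\label{osc1}
o(R/4)\le(1-\vartheta/2)\,o(R).
\end{equation}

\medskip\noindent\emph{Case 2: $x_1$ is near $\Gamma_N$.}
Flatten the boundary by a diffeomorphism. This changes only the constant in \eqref{DG}. Then reflect $m_k$ evenly. Given a cutoff $\eta$ on the doubled neighborhood, apply \eqref{DG} to $\eta(x',x_d)$ and to $\eta(x',-x_d)$ on the original half, and add. Thus the reflected function satisfies \eqref{DG} for all levels. As in Case~1, \eqref{osc1} holds on every ball in the doubled neighborhood.

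\medskip\noindent\emph{Case 3: $x_1\in\Gamma_D$.}
Let $\overline g$ and $\underline g$ be the supremum and infimum of $m_k(\gamma)$ on $\Gamma_D\cap B_R(x_1)$. Then $\overline g-\underline g\le CR$. If $\overline M(R)>\overline g$, put
\[
v=\frac{(m_k-\overline g)_+}{\overline M(R)-\overline g},
\]
and extend $v$ by zero outside $\Om$. Its truncations vanish on $\Gamma_D\cap B_R(x_1)$, so Proposition~\ref{prop2} applies to them. The measure condition holds because a fixed proportion of $B_{R/2}(x_1)$ lies outside $\Om$. Lemma~\ref{lemA} gives
\[
\overline M(R/4)-\overline g\le(1-\vartheta)\big(\overline M(R)-\overline g\big).
\]
This inequality is trivial if $\overline M(R)=\overline g$. Adding the corresponding inequality for the infimum, we obtain
\begin{equation}\label{osc2}
o(R/4)\le(1-\vartheta)\,o(R)+CR .
\end{equation}

\medskip
Iterating \eqref{osc1} and \eqref{osc2} gives $o(R)\le C(R/\sqrt{t_0})^\alpha$ at every point of $\Ob$. For a point close to $\Gamma_D$, one uses \eqref{osc2} at the nearest boundary point down to the scale of its distance from $\Gamma_D$, and \eqref{osc1} below that scale. This is the bound \eqref{holder} for $m$. By \eqref{inv}, $y$ is a polynomial in $m$, so \eqref{holder} holds for $y$.
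\end{proof}

\section{Smooth membranes: Proof of Theorem~\ref{thm1}}\label{sec4}

By Proposition~\ref{prop1}, it suffices to solve
\begin{equation}\label{diag}
\partial_tm_k-\frac{1}{\rho\,m_k}\dv(K\nabla m_k)=f_k,\qquad f_k=\frac{K\nabla m_k\cdot V_k}{\rho\,m_k},
\end{equation}
with $m=m(\gamma)$ on $\Gamma_D$, $K\nabla m_k\cdot\nu=0$ on $\Gamma_N$ and $m=m(y^0)$ at $t=0$. Here $\psi$ is determined from $m$ by \eqref{ell} and \eqref{inv}.

We use two standard linear results.
\begin{itemize}
\item[(L1)] \emph{Maximal $L^p$ regularity} \cite{LSU,DHP}. Let $a(x,t)$ be uniformly continuous and bounded between positive constants. Suppose $\partial_th-a\dv(K\nabla h)=f$ on a time interval of length at most $2$, with zero initial, Dirichlet and conormal data. Then $\|h\|_{W^{2,1}_p}\le C\|f\|_{L^p}$, where $C$ depends on $a$ only through its bounds and its modulus of continuity.
\item[(L2)] \emph{Schauder estimate} \cite{GT}. If $\sigma\in C^\alpha(\Ob)$ is positive, the solution of \eqref{ell} is bounded in $C^{1,\alpha}(\Ob)$ in terms of $\|\sigma\|_{C^\alpha}$, $\min\sigma$ and the boundary data. The same holds with a right side $\dv f$, where $f\in C^\alpha(\Ob)$ and $f\cdot\nu=0$ on $\Gamma_N$.
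\end{itemize}

Fix also a smooth extension $g:\Ob\to\mathcal S$ of $\gamma$ that satisfies $g_i\ge\delta$ and is constant near $\Gamma_N$.

\medskip\noindent\textbf{Step 1. Local solutions.}
Apply (L2) to the difference of two solutions of \eqref{ell}. It shows that $m\mapsto\nabla\psi$ is locally Lipschitz from $C^1(\Ob;\mathcal B)$ to $C(\Ob)$, and that $\nabla\psi$ is Lipschitz in $t$ for fixed $m$. Since $p>d+2$, the trace space $W_p^{2-2/p}(\Om)$ embeds in $C^1(\Ob)$. So $f=(f_k)$ is a locally Lipschitz map from the trace space to $L^p(\Om)$.

The principal part of \eqref{diag} is diagonal. The usual contraction argument based on (L1), see \cite[Chapter 5]{PS}, therefore gives a unique strong solution on a maximal interval $[0,T)$. By \eqref{gap}, $m$ stays in a compact subset of $\mathcal B$. If $T<\infty$ and $m\in W^{2,1}_p(\Om\times(0,T))$, then $m(t)$ converges in the trace space as $t\uparrow T$, and the solution can be continued. It is therefore enough to bound $m$ in $W^{2,1}_p$.

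\medskip\noindent\textbf{Step 2. A uniform bound.}
Let $0<t_0<\min(1,T)$. By Theorem~\ref{thm2}, $m$ is uniformly H\"older continuous for $t\ge t_0/2$. By (L2), $\nabla\psi$ is bounded there. Hence
\[
|f_k|\le C\big(1+|\nabla m|^2\big)\qquad\text{for }t\ge t_0/2 .
\]
We claim that, for every $\varepsilon>0$ and $t\ge t_0/2$,
\begin{equation}\label{GN}
\big\||\nabla m(t)|^2\big\|_{L^p(\Om)}\le\varepsilon\|m(t)\|_{W^2_p(\Om)}+C_\varepsilon .
\end{equation}
Extend $m(t)$ to $\R^d$ as a H\"older function, and let $m^s$ be its mollification at scale $s$. Then $\|m(t)-m^s\|_{L^\infty}\le Cs^\alpha$ and $\|m^s\|_{C^2}\le Cs^{-2}$. Apply the Gagliardo--Nirenberg inequality
\[
\|\nabla h\|_{L^{2p}}^2\le C\|h\|_{L^\infty}\|h\|_{W^2_p}
\]
to $h=m(t)-m^s$, and take $s$ small. This proves \eqref{GN}.

Now let $t_0\le t_1<t_2<\min(T,t_1+1)$. Choose a smooth function $\zeta(t)\in[0,1]$ that vanishes for $t\le t_1-t_0/2$, equals $1$ for $t\ge t_1$, and satisfies $|\zeta'|\le C/t_0$. The function $h=\zeta\,(m-m(g))$ has zero initial and boundary data on $\Om\times(t_1-t_0/2,t_2)$. By (L1) and \eqref{GN},
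\[
\|h\|_{W^{2,1}_p}\le C\Big(1+\big\|\zeta|\nabla m|^2\big\|_{L^p}\Big)\le C\varepsilon\|h\|_{W^{2,1}_p}+C_\varepsilon .
\]
The left side is finite because $t_2<T$. Choosing $\varepsilon$ small, we conclude that
\begin{equation}\label{W2p}
\|m\|_{W^{2,1}_p(\Om\times(t_1,t_2))}\le C,
\end{equation}
with $C$ independent of $t_1$, $t_2$ and $T$. By Step~1, $T=\infty$.

\medskip\noindent\textbf{Step 3. Smoothness.}
By \eqref{W2p} and the parabolic Sobolev embedding, $\nabla m$ is uniformly H\"older continuous in $(x,t)$ for $t\ge t_0$. The Lipschitz dependence noted in Step~1, together with (L2), shows that the same is true of $\nabla\psi$. So $f_k$ is H\"older continuous, and the parabolic Schauder estimates \cite{LSU} apply to \eqref{diag}. We now alternate between these estimates and the elliptic estimates for \eqref{ell} and its time derivatives. This bounds every derivative of $m$ and $\psi$, uniformly for $t\ge2t_0$. Since $t_0$ is arbitrary and $\Phi=\psi-\log\sigma$, Theorem~\ref{thm1} is proved. \qed

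\begin{rem}\label{remind}
The bounds in Steps 2 and 3 depend on $y^0$ only through $\delta$.
\end{rem}

\section{Rough membranes and large times: Proof of Theorems~\ref{thm3} and~\ref{thm4}}\label{sec5}

Let $g:\Ob\to\mathcal S$ be smooth, with $g=\gamma$ on $\Gamma_D$, and put
\[
\mathcal E(t)=\sum_ib_i\int_\Om\rho\Big(y_i\log\frac{y_i}{g_i}-y_i+g_i\Big)\ge0 .
\]
For a strong solution, test \eqref{NP} with $\log(y_i/g_i)$ and add over $i$. Since $\sum_i\nabla y_i=0$, we obtain
\begin{equation}\label{ent}
\mathcal E'(t)+\sum_i\int_\Om\frac{K\nabla y_i\cdot\nabla y_i}{y_i}=\sum_i\int_\Om K(\nabla y_i+y_i\nabla\Phi)\cdot\nabla\log g_i .
\end{equation}

\subsection{Proof of Theorem~\ref{thm3}}

Choose smooth $\rho^j$, $K^j$ and $y^{0,j}$ that satisfy \eqref{Hyp} and converge a.e. to $\rho$, $K$ and $y^0$. We can arrange that $y^{0,j}$ equals the function $g$ of Section~\ref{sec4} near $\partial\Om$: mollify $y^0$, and take a convex combination with $g$ in a thin boundary strip. Theorem~\ref{thm1} then gives global solutions $(y^j,\Phi^j)$. They satisfy the conclusions of Theorem~\ref{thm2} uniformly in $j$.

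The function $\psi^j$ minimizes $\int_\Om\sigma^jK^j\nabla\psi\cdot\nabla\psi$ for its boundary values. Hence $\|\psi^j(t)\|_{H^1}\le C$. Moreover $|\nabla\Phi^j|\le|\nabla\psi^j|+C|\nabla y^j|$ and $y_i^j\le1$. Thus \eqref{ent} gives
\[
\int_0^T\!\!\int_\Om\big(|\nabla y^j|^2+|\nabla\Phi^j|^2\big)\le C(1+T).
\]

Along a subsequence, $y^j\to y$ locally uniformly on $\Ob\times(0,\infty)$, and $(y^j,\Phi^j)\rightharpoonup(y,\Phi)$ weakly in $L^2(0,T;H^1(\Om))$ for every $T$. The coefficients $K^j$, $y_i^jK^j$ and $\rho^jy_i^j$ converge boundedly a.e. So we can pass to the limit in \eqref{weak}. The traces on $\Gamma_D$, the lower bound $y_i\ge\delta_1$ and \eqref{holder} are preserved.

If $\rho$ and $K$ are smooth, take $\rho^j=\rho$ and $K^j=K$. By Remark~\ref{remind}, all derivatives of $y^j$ and $\Phi^j$ are bounded for $t\ge t_0$, uniformly in $j$. The limit is therefore smooth for $t>0$. \qed

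\subsection{Proof of Theorem~\ref{thm4}}

Consider first a strong solution, and take $g\equiv\bar y$ in \eqref{ent}. The right side vanishes, whatever $W$ may be. Hence
\[
\mathcal E'\le-L^{-1}\|\nabla y\|_{L^2}^2 .
\]
Since $\bar y_i\ge\delta$ and $0<y_i\le1$, the quantity $\mathcal E$ is comparable to $\|y-\bar y\|_{L^2}^2$. The function $y-\bar y$ either vanishes on $\Gamma_D\neq\emptyset$, or has zero mean with respect to $\rho\,dx$ by conservation of mass. In both cases Poincar\'e's inequality gives $\mathcal E'\le-2\omega\mathcal E$, with $\omega$ independent of $W$. This proves the $L^2$ estimate.

The constants depend on $\rho$, $K$ and $y^0$ only through $L$ and $\delta$. So the estimate passes to the limit in the proof of Theorem~\ref{thm3}. Interpolation between $L^2$ and the uniform bound \eqref{holder} gives exponential convergence in $C(\Ob)$. \qed

\section{Conclusion}\label{sec6}

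For counter-ions of a common valence, the electroneutral Nernst--Planck equations have global smooth solutions in every dimension. This holds for any number of species, any diffusivities and any applied voltage. The composition remains in a region that is fixed by the initial state and the reservoirs, and this region does not depend on the voltage. In particular, no current can deplete a species. The voltage enters the H\"older estimate only through its supremum, and the medium only through its upper and lower bounds.

Several questions remain. The constants in Theorem~\ref{thm2} degenerate as $\delta\to0$, so reservoirs that lack one of the ions are not covered. When the reservoirs have different compositions, the solutions are uniformly bounded, but we do not know whether they converge to a steady state. Finally, \eqref{lin} is lost for mixed valences and in the presence of mobile co-ions, and these cases seem to need a different idea.

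\section*{Appendix: Proof of Lemma~\ref{lemA}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The tools are those of De Giorgi's method \cite{LSU}. We use them in an order that allows an arbitrary constant in front of the initial term of \eqref{DG}. Constants depend only on $d$, $\Lambda$ and $\mu$.

\medskip\noindent\textbf{Step 1. Shrinking the upper level sets.}
Let $\ell\in[0,1)$ and $\mu'>0$. Let $\mathcal T\subset(-3,0)$ be a measurable set of times such that
\[
|\{v(t)\le\ell\}\cap B_{3/2}|\ge\mu'\qquad\text{for }t\in\mathcal T .
\]
Put $\ell_j=1-2^{-j}(1-\ell)$ and $a_j=|\{v>\ell_j\}\cap(B_{3/2}\times\mathcal T)|$. By \eqref{DG},
\[
\int_{-3}^0\!\int_{B_{3/2}}|\nabla(v-\ell_j)_+|^2\le C(1-\ell_j)^2 .
\]
For $t\in\mathcal T$, De Giorgi's isoperimetric inequality on $B_{3/2}$ gives
\[
(\ell_{j+1}-\ell_j)\,|\{v(t)>\ell_{j+1}\}\cap B_{3/2}|\le\frac{C}{\mu'}\int_{\{\ell_j<v(t)\le\ell_{j+1}\}\cap B_{3/2}}|\nabla v| .
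\]
Integrating over $\mathcal T$ and using the Cauchy--Schwarz inequality, we get $a_{j+1}\le C(a_j-a_{j+1})^{1/2}/\mu'$. Squaring and summing over $j<J$ gives
\begin{equation}\label{A1}
a_J\le\frac{C}{\mu'\sqrt J}.
\end{equation}

\medskip\noindent\textbf{Step 2. Propagation over a short time.}
Suppose that $|\{v(s)>\ell\}\cap B_{3/2}|\le\varepsilon$. Apply \eqref{DG} with $\eta=1$ on $B_1$ and $\eta=0$ outside $B_{3/2}$. Since $(v-\ell)_+\le1-\ell$, we find
\[
\big|\{v(t)>(1+\ell)/2\}\cap B_1\big|\le C\varepsilon+C(t-s).
\]
Fix $\varepsilon>0$ and $\tau\in(0,1)$ so small that this implies
\begin{equation}\label{A2}
\big|\{v(t)\le(1+\ell)/2\}\cap B_1\big|\ge\tfrac12|B_1|\qquad\text{for }s\le t\le\min(s+\tau,0).
\end{equation}

\medskip\noindent\textbf{Step 3. Propagation up to time zero.}
By hypothesis there is a set $\mathcal T_0\subset(-3,-2)$, of measure at least $\mu/(2|B_1|)$, on which $|\{v(t)\le0\}\cap B_1|\ge\mu/2$. Take $J$ in \eqref{A1} so large that $a_J\le\varepsilon|\mathcal T_0|$. Then the hypothesis of Step~2 holds at some time $s_0\in\mathcal T_0$, with the level $\ell_J$. So \eqref{A2} holds on $[s_0,s_0+\tau]$.

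Now repeat the argument with $\mathcal T_1=(s_0+\tau/2,s_0+\tau)$, $\mu'=|B_1|/2$ and the level just obtained. This produces a time $s_1\in\mathcal T_1$ and a new level. Continue until $s_i+\tau\ge0$. Each repetition advances the time by at least $\tau/2$, and reduces the distance from the level to $1$ by a bounded factor. There are at most $6/\tau+1$ repetitions, and the intervals $[s_i,s_i+\tau]$ cover $[-2,0]$. Hence there is a constant $\ell'<1$ such that
\[
|\{v(t)\le\ell'\}\cap B_1|\ge\tfrac12|B_1|\qquad\text{for all }t\in[-2,0].
\]
One more application of \eqref{A1} gives, for any prescribed $\varepsilon_0>0$, a constant $\ell''<1$ with
\[
\big|\{v>\ell''\}\cap(B_1\times(-1,0))\big|\le\varepsilon_0 .
\]

\medskip\noindent\textbf{Step 4. The pointwise bound.}
Let $\tilde v=(v-\ell'')/(1-\ell'')\le1$. For $j\ge0$ put
\[
r_j=\tfrac12+2^{-j-1},\qquad P_j=B_{r_j}\times(-r_j^2,0),\qquad
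w_j=\big(\tilde v-\tfrac12+2^{-j-1}\big)_+,\qquad U_j=\int_{P_j}w_j^2 .
\]
Then $U_0\le\varepsilon_0$. Use \eqref{DG} with a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$, and average over $s\in(-r_j^2,-r_{j+1}^2)$. This gives
\[
\sup_{-r_{j+1}^2<t\le0}\int_{B_{r_{j+1}}}w_j^2+\int_{P_{j+1}}|\nabla w_j|^2\le C4^jU_j .
\]
The parabolic Sobolev inequality then yields $\int_{P_{j+1}}w_j^{2+4/d}\le C(4^jU_j)^{1+2/d}$. Since $w_j>2^{-j-2}$ wherever $w_{j+1}>0$, we obtain
\[
U_{j+1}\le C^{\,j+1}U_j^{1+2/d}.
\]
If $\varepsilon_0$ is small enough, then $U_j\to0$. Hence $\tilde v\le1/2$ on $B_{1/2}\times(-1/4,0]$, and the lemma holds with $\vartheta=(1-\ell'')/2$. \qed

\begin{thebibliography}{99}

\bibitem{AR} H. Amann and M. Renardy, {\em Reaction-diffusion problems in electrolysis}, NoDEA Nonlinear Differential Equations Appl., 1, 91--117, 1994.

\bibitem{B1} D. Bothe, {\em Global strong solutions for Maxwell--Stefan diffusion with additive friction coefficients}, arXiv:2609.06732, 2026.

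\bibitem{B2} D. Bothe, {\em Global strong solutions for the affine Darken class of Maxwell--Stefan diffusion systems}, arXiv:2610.00166, 2026.

\bibitem{B3} D. Bothe, {\em Global strong solutions for the ternary Maxwell--Stefan diffusion system}, arXiv:2610.00162, 2026.

\bibitem{BRZ} M. Braukhoff, C. Raithel and N. Zamponi, {\em Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure}, arXiv:2204.06080, 2022.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, {\em Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z., 257, 193--224, 2007.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, Berlin, 1983.

\bibitem{H} F. Helfferich, {\em Ion Exchange}, McGraw-Hill, New York, 1962.

\bibitem{HK} F. Helfferich and G. Klein, {\em Multicomponent Chromatography: Theory of Interference}, Marcel Dekker, New York, 1970.

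\bibitem{HP} F. Helfferich and M. S. Plesset, {\em Ion exchange kinetics. A nonlinear diffusion problem}, J. Chem. Phys., 28, 418--424, 1958.

\bibitem{J} A. J\"ungel, {\em The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity, 28, 1963--2001, 2015.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, {\em Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{La} A. C. Lasaga, {\em Multicomponent exchange and diffusion in silicates}, Geochim. Cosmochim. Acta, 43, 455--469, 1979.

\bibitem{PS} J. Pr\"uss and G. Simonett, {\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{RAA} H.-K. Rhee, R. Aris and N. R. Amundson, {\em On the theory of multicomponent chromatography}, Philos. Trans. Roy. Soc. London Ser. A, 267, 419--455, 1970.

\bibitem{R} I. Rubinstein, {\em Electro-Diffusion of Ions}, SIAM, Philadelphia, 1990.

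\bibitem{SJ} J. Star\'a and O. John, {\em Some (new) counterexamples of parabolic systems}, Comment. Math. Univ. Carolin., 36, 503--510, 1995.

\end{thebibliography}
\end{document}
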